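# Sideband reduction and maximal stable charge for optical beams with thermal nonlocal nonlinearity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Beams in a graded-index medium with thermal nonlinearity were recently reduced to the amplitude, width and chirp of one Laguerre–Gauss mode. That reduction has closed-form coefficients only for annular modes, and it has no error estimate. We obtain closed forms for all radial and azimuthal indices. We then derive a reduced model that admits asymmetric perturbations, treats absorption exactly, and is provably accurate to second order at low power. For annular beams we determine when a single-mode description survives, for either sign of the nonlinearity. Charges 0 and 1 are always stable. Charge 2 is stable above a nonlocality length of about 1.74 mode widths and unstable below it. Every charge $S\ge3$ is unstable at every nonlocality length. For perturbations of the size of the nonlinearity $\varepsilon$, the single-mode description holds over distances of order $\varepsilon^{-2}$ in the stable cases, and can fail at distances of order $|\varepsilon|^{-1}\ln(1/|\varepsilon|)$ in the unstable ones.

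## I. Introduction

Heat diffusion makes the refractive index of an absorbing medium respond to light far from the point of absorption. This nonlocality can protect vortex beams against azimuthal breakup, to an extent that depends on the geometry. Numerical work on self-trapped beams found that only the unit charge can be stable for a screened response [2], and that charges up to two can be stable in a cooled cylinder [3].

Less is known when a parabolic graded-index (GRIN) profile guides the beam. For a local nonlinearity, the weak-coupling dynamics reduces to a resonant system [4], in which a vortex splits through pairs of neighboring modes [5,6]. Gérard, Germain and Thomann proved that all charges $S\ge2$ are then unstable in the lowest Landau level [7]. For the defocusing screened response, Shchesnovich and Kraenkel proved that only harmonics $0<|k|<2S$ can grow, and they examined charges 2 and 3 numerically [8]. Lorenzi and Salasnich recently applied the variational method to thermal GRIN media [1]. They evaluated the nonlocal term in closed form for radial index $p=0$ and compared the reduced equations with simulations. General $p$ is also an obstacle in recent variational work on GRIN vortex bullets [9].

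A single-mode ansatz, however, cannot signal its own breakdown. In this article we evaluate the nonlocal term for all modes, extend the reduction by sideband amplitudes, and bound its error. We then settle the low-power stability of annular modes for all charges and nonlocality lengths. The relative-coordinate expansion that we use is Haldane's [10], and the averaging method is classical [4,11]. To our knowledge, the error bounds and the classification are new. All results are analytical.

## II. Fundamental equations

### A. Spatial nonlinear Schrödinger equation with absorption

The model of Ref. [1] is

$$
i\partial_z\Phi=-\tfrac{i\alpha_0}{2}\Phi+H\Phi+\frac{\gamma}{2\pi}\Big[K_0\Big(\frac r{L_{\rm eff}}\Big)*|\Phi|^2\Big]\Phi,\qquad H=-\tfrac12\nabla_\perp^2+\tfrac12\Omega^2r^2 .
$$

We assume $\Omega>0$ and $\alpha_0\ge0$, and choose units with $\Omega=1$. Let $P$ be the input power. The substitution $\Phi=\sqrt P\,e^{-\alpha_0z/2}\psi$ gives $\|\psi\|_{L^2}=1$ and

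$$
i\partial_z\psi=H\psi+\varepsilon(z)\,(K*|\psi|^2)\psi,\qquad K=2K_0(r/L_{\rm eff}), \tag{1}
$$

where $\varepsilon(z)=\varepsilon_0e^{-\alpha_0z}$ and $\varepsilon_0=\gamma P/4\pi$. We measure distance by the accumulated nonlinearity $\tau(z)=\int_0^z|\varepsilon|\,dz'$.

### B. Modes and single-mode reduction

We label the normalized Laguerre–Gauss (LG) modes $\varphi_\nu$ by their circular oscillator numbers $\nu=(n_+,n_-)$. The eigenvalue of $H$ is $E_\nu=n_++n_-+1$, and the azimuthal index is $n_+-n_-$. Up to a reflection, the launched mode is $\varphi=\varphi_{\nu_0}$ with $\nu_0=(p+S,p)$ and eigenvalue $\xi=2p+S+1$.

The ansatz of Ref. [1] is $\psi_1=\sigma^{-1}\varphi(\mathbf r/\sigma)e^{ibr^2/2}$, up to a phase. Inserted in the action of Eq. (1), it gives

$$
\dot\sigma=b\sigma,\qquad \ddot\sigma+\sigma=\sigma^{-3}-\frac{\varepsilon(z)}{2\xi}\frac{dJ}{d\sigma},\qquad J(\sigma)=\int|\psi_1|^2\,K*|\psi_1|^2 . \tag{2}
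$$

Absorption enters only through $\varepsilon(z)$ and need not be added afterwards. The nonlocal integral of Ref. [1] is $\mathcal I_{pS}=\pi J$.

## III. Effective equations with thermal nonlocality

### A. Nonlocal terms in closed form

With $\Lambda=1/(2L_{\rm eff}^2)$ and $L_l$ the Laguerre polynomials, define

$$
V_l=\int_0^\infty\frac{L_l(s)e^{-s}}{s+\Lambda}\,ds=\int_0^1x^l\,e^{-\Lambda x/(1-x)}\frac{dx}{1-x}. \tag{3}
$$

These numbers follow from

$$
V_0=-e^\Lambda\operatorname{Ei}(-\Lambda),\qquad (l+1)V_{l+1}=(2l+1+\Lambda)V_l-lV_{l-1}-\delta_{l0}. \tag{4}
$$

We also set $u_j=4^{-j}\binom{2j}{j}$ and

$$
V_{ll'}=L_{\min(l,l')}(-\Lambda)\,V_{\max(l,l')},\qquad
\beta_l^{nn'}=\sqrt{\frac{l!\,(n+n'-l)!}{2^{n+n'}n!\,n'!}}\;[R^l]\,(1+R)^n(1-R)^{n'},
$$

where $[R^l]$ extracts a coefficient. The four-wave mixing integrals are

$$
W(\nu_1\nu_2;\nu_3\nu_4)=\iint\varphi_{\nu_1}^*(\mathbf r)\varphi_{\nu_2}^*(\mathbf r')K(\mathbf r-\mathbf r')\varphi_{\nu_3}(\mathbf r)\varphi_{\nu_4}(\mathbf r').
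$$

**Result 1.** *If $\nu_1+\nu_2=\nu_3+\nu_4$, then*

$$
W=\sum_{l,l'}\beta_l^{n_{1+}n_{2+}}\beta_l^{n_{3+}n_{4+}}\beta_{l'}^{n_{1-}n_{2-}}\beta_{l'}^{n_{3-}n_{4-}}V_{ll'} . \tag{5}
$$

*In particular, for all $p$ and $S$,*

$$
\mathcal I_{pS}(\sigma)=\pi\sum_{j=0}^{p+S}\sum_{i=0}^{p}u_ju_{p+S-j}\,u_iu_{p-i}\,V_{2j,2i}\Big|_{\Lambda=\sigma^2/2L_{\rm eff}^2}. \tag{6}
$$

The derivation is in Appendix A. For $p=S=0$, Eq. (6) is the Gaussian formula of Ref. [1].

### B. Sideband equations

We enlarge the ansatz to $\Psi=\varphi+\sum_{\nu\ne\nu_0}c_\nu(z)\varphi_\nu$, and call $\bar\nu=2\nu_0-\nu$ the partner of $\nu$. The reduced model is

$$
i\dot c_\nu=(E_\nu-\xi+\varepsilon h_\nu)c_\nu+\varepsilon B_\nu c_{\bar\nu}^*+\varepsilon f_\nu , \tag{7}
$$

with

$$
h_\nu=W(\nu\nu_0;\nu\nu_0)+W(\nu\nu_0;\nu_0\nu)-J(1),\quad B_\nu=W(\nu\bar\nu;\nu_0\nu_0),\quad f_\nu=W(\nu\nu_0;\nu_0\nu_0).
$$

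We put $B_\nu=0$ if $\bar\nu$ has a negative entry. Equation (5) gives $h_\nu$ and $B_\nu$. The source $f_\nu$ vanishes unless $\nu$ has azimuthal index $S$, and it too is a finite combination of the $V_l$.

Equation (7) consists of scalar equations and finitely many pairs. After the linear phases are removed, the homogeneous evolution of $(c_\nu,c_{\bar\nu}^*)$ is generated by

$$
\varepsilon\begin{pmatrix}h_\nu&B_\nu\\-B_\nu&-h_{\bar\nu}\end{pmatrix}. \tag{8}
$$

Let $T_\nu=h_\nu+h_{\bar\nu}$. We call the mode $\varphi$ *stable* if $T_\nu^2>4B_\nu^2$ for every pair. We call it *unstable* if $T_\nu^2<4B_\nu^2$ for some pair. Such a pair grows as $e^{\Gamma_\nu\tau}$, with

$$
\Gamma_\nu=\tfrac12\sqrt{4B_\nu^2-T_\nu^2}.
$$

### C. Special case: annular beams

For $p=0$ the pairs are $(S\pm k,0)$ with $1\le k\le S$. The integer $k$ is the azimuthal harmonic of the perturbation.

**Result 2.** *For annular modes and either sign of $\gamma$:*

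1. *Charges $S=0,1$ are stable for every $L_{\rm eff}$.*
2. *Charge $S=2$ is stable for $L_{\rm eff}>L_c$ and unstable for $L_{\rm eff}<L_c$. Here $\Lambda_c=1/(2L_c^2)$ is the unique positive root of*
$$
15\,(V_2-2V_4+V_6)=(4\sqrt6-7)(V_0-2V_2+V_4). \tag{9}
$$
3. *Every charge $S\ge3$ is unstable to the harmonic $k=3$, for every $L_{\rm eff}$.*

Evaluating Eq. (9) with Eq. (4) gives $\Lambda_c\approx0.165$, that is, $L_c\approx1.74\,\Omega^{-1/2}$.

To prove this, note that exchanging the upper indices of $\beta_l$ multiplies it by $(-1)^l$. Only even $l$ therefore contribute, and Eq. (5) gives $T$ and $B$ as the values, under the substitution $X^j\mapsto V_{2j}$, of the polynomials

$$
T(X)=2\sum_j\big[(\beta_{2j}^{S+k,S})^2+(\beta_{2j}^{S,S-k})^2-(\beta_{2j}^{SS})^2\big]X^j,\qquad
B(X)=\sum_j\beta_{2j}^{S+k,S-k}\beta_{2j}^{SS}X^j . \tag{10}
$$

By Eq. (3), the substitution amounts to setting $X=x^2$ and integrating against a positive weight. The first cases are:

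| $(S,k)$ | $T(X)$ | $2B(X)$ |
|---|---|---|
| $(1,1)$ | $\frac34(1-X)$ | $\frac1{\sqrt2}(1-X)$ |
| $(2,1)$ | $\frac58(1-X^2)$ | $\frac{\sqrt6}4(1-X^2)$ |
| $(2,2)$ | $\frac1{32}(1-X)^2(7+15X)$ | $\frac{\sqrt6}8(1-X)^2$ |
| $(3,3)$ | $\frac1{64}(1-X)^2(21X^2+18X-3)$ | $\frac{\sqrt5}{16}(1-X)^3$ |

For $S=0$ there are no pairs, and the first two rows have $T>2B>0$.

In the third row $T+2B>0$. Moreover, $T>2B$ exactly when the mean of $x^2$ under the weight $(1-x)(1+x)^2e^{-\Lambda x/(1-x)}$ exceeds $(4\sqrt6-7)/15\approx0.187$. The $\Lambda$-derivative of this mean is minus the covariance of the increasing functions $x^2$ and $x/(1-x)$, so it is negative. The mean falls from $13/55\approx0.236$ at $\Lambda=0$ to zero as $\Lambda\to\infty$. This proves the first two statements. The third is proved in Appendix B.

## IV. Validity of the reduction

### A. Stationary beam profiles

For $\alpha_0=0$ and small $\varepsilon$, Eq. (1) has an exact stationary beam near $\varphi$, with a real radial profile (Appendix C). *For all sufficiently small $\varepsilon\neq0$, this beam is spectrally stable if $\varphi$ is stable, and spectrally unstable if $\varphi$ is unstable.*

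Indeed, the linearization is $\operatorname{diag}(H-\xi,\,\xi-H)$ plus a bounded operator of norm $O(\varepsilon)$. In each azimuthal harmonic it is a real operator, and its eigenvalues stay uniformly close to the unperturbed integers with the same total multiplicity [12]. There are three cases.

- Simple eigenvalues remain real.
- The double zero associated with $\nu_0$ keeps one exact zero by phase invariance, so its companion is real.
- The other double eigenvalues belong to the finitely many pairs, and they split according to Eq. (8) up to $O(\varepsilon^2)$.

The assertion follows from the last case.

### B. Beam propagation

We use the norm $\|w\|=\langle w,Hw\rangle^{1/2}$ and the distance $d(\psi,\chi)=\min_\theta\|\psi-e^{i\theta}\chi\|$. Consider any input

$$
\psi(0)=\big(1-\|w_0\|_{L^2}^2\big)^{1/2}\varphi+w_0,\qquad w_0\perp\varphi,
$$

and put $\eta=|\varepsilon_0|+\|w_0\|$. We start Eq. (7) from $c_\nu(0)=\langle\varphi_\nu,w_0\rangle$, and Eq. (2) from $\sigma=1$, $b=0$.

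**Result 3.** *Fix $p$, $S$ and $L_{\rm eff}$. The following hold with positive constants $c,c_1,C$ independent of $\varepsilon_0$, $w_0$ and $\alpha_0$.*

*(a) For any mode, fix $\Gamma>0$ not smaller than any growth rate $\Gamma_\nu$. Then*
$$
d(\psi,\Psi)\le C\eta^2e^{2\Gamma\tau}\qquad\text{while }\ \eta e^{\Gamma\tau}\le c .
$$

*(b) For a stable mode,*
$$
d(\psi,\Psi)\le C\eta^2(1+\tau),\qquad d(\psi,\psi_1)\le C\eta\qquad\text{while }\ \eta(1+\tau)\le c .
$$

*(c) For an unstable annular mode, let $\Gamma$ be the largest growth rate and let $0<|\varepsilon_0|<c_1$. There is an input with $\|w_0\|=|\varepsilon_0|$ for which, when $\tau$ reaches $\Gamma^{-1}\ln(c_1/|\varepsilon_0|)$, the field is at distance at least $c_1/2$ from every field of azimuthal index $S$.*

The proof is in Appendix C. In general the error of $\psi_1$ cannot be smaller than first order, because $\psi_1$ has no component outside azimuthal index $S$. Equation (7) thus gains one order of accuracy, and part (a) shows that it also describes the onset of breakup. Part (c) excludes every single-mode ansatz, whatever its radial profile.

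With absorption, $\tau\le|\varepsilon_0|/\alpha_0$. Part (b) then holds for all $z$ whenever $\eta(1+|\varepsilon_0|/\alpha_0)\le c$.

## V. Conclusions

We have obtained the thermal interaction of all LG modes in closed form, together with a reduced model whose error is controlled. At low power, an annular single-mode description persists for $S\le1$ and for $S=2$ with $L_{\rm eff}>L_c$. It fails for $S=2$ with $L_{\rm eff}<L_c$ and for all $S\ge3$. Nonlocality therefore raises the maximal stable charge from its local value of one [7] to two, and no further.

This is the same maximal charge as was found numerically in Ref. [3], although our proof does not cover the self-trapped beams studied there. It requires $\Omega>0$ and low power, and we have not computed the constants in Result 3. For $p\ge1$, Eqs. (5) and (8) give an explicit test for each mode, but we have not classified all of them.

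## Appendix A: Relative-coordinate expansion

Introduce the coordinates $(\mathbf r\pm\mathbf r')/\sqrt2$. The creation operators transform by the same rotation. For each circular polarization of the oscillator, the two-mode state $|n,n'\rangle$ therefore has amplitude $\beta_l^{nn'}$ on the state with $l$ relative quanta and $n+n'-l$ center quanta.

The kernel does not act on the center coordinate. When $\nu_1+\nu_2=\nu_3+\nu_4$, the relative numbers $(l,l')$ are thus the same on both sides of $W$. This gives Eq. (5), with $V_{ll'}$ equal to the mean of $K(\sqrt2\,\mathbf r)$ in the mode $(l,l')$.

The intensity of that mode has the standard Fourier transform $L_l(\kappa^2/4)L_{l'}(\kappa^2/4)e^{-\kappa^2/4}$. The transform of $K$ is $4\pi/(\kappa^2+L_{\rm eff}^{-2})$. With $s=\kappa^2/2$, Parseval's identity gives

$$
V_{ll'}=\int_0^\infty\frac{L_l(s)L_{l'}(s)e^{-s}}{s+\Lambda}\,ds .
$$

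For $l\le l'$, the quotient $[L_l(s)-L_l(-\Lambda)]/(s+\Lambda)$ is a polynomial of degree less than $l'$, so it is orthogonal to $L_{l'}$. Hence $V_{ll'}=L_l(-\Lambda)V_{l'}$, which is the classical factorization of the resolvent of a Jacobi matrix.

Equation (6) follows from $(\beta_{2j}^{nn})^2=u_ju_{n-j}$ and a rescaling by $\sigma$. Equation (4) is the Laguerre recurrence. The second form in Eq. (3) follows by writing $(s+\Lambda)^{-1}=\int_0^\infty e^{-t(s+\Lambda)}dt$ and putting $x=t/(1+t)$.

Finally, when $\nu$ has azimuthal index $S$, the transform of $\varphi_\nu^*\varphi$ is a polynomial in $\kappa^2$ times $e^{-\kappa^2/4}$. This makes $f_\nu$ a finite combination of the $V_l$.

## Appendix B: Threefold instability of all charges $S\ge3$

We set $k=3$ and prove that $T-2B<0<T+2B$. A polynomial $(1-X)^2\sum_js_jX^j$ takes the value $\sum_js_j\mu_j(\Lambda)$ under the substitution $X^j\mapsto V_{2j}$, where

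$$
\mu_j(\Lambda)=\int_0^1x^{2j}(1+x)(1-x^2)\,e^{-\Lambda x/(1-x)}dx .
$$

### 1. Comparison principle

*Suppose that the $s_j$ are nonnegative up to some index and nonpositive afterwards. If $\sum s_j\mu_j(0)>0$, then $\sum s_j\mu_j(\Lambda)>0$ for all $\Lambda>0$.*

Indeed, $\sum s_jx^{2j}$ divided by a suitable power of $x$ is nonincreasing on $(0,1)$. It is therefore either nonnegative throughout, or changes sign once, from positive to negative, at some $x_0$. The first case is immediate. In the second, the exponential is decreasing, so $\sum s_j\mu_j(\Lambda)\ge e^{-\Lambda x_0/(1-x_0)}\sum s_j\mu_j(0)$.

For $S=3$ the table gives

$$
\frac{64(T+2B)}{(1-X)^2}=(4\sqrt5-3)+(18-4\sqrt5)X+21X^2,\qquad
\frac{64(2B-T)}{(1-X)^2}=(4\sqrt5+3)-(18+4\sqrt5)X-21X^2 .
$$

The first polynomial has positive coefficients. For the second, the weights $\mu_j(0)=\frac{11}{12},\frac{13}{60},\frac{83}{840}$ give $\frac{14\sqrt5}5-\frac{129}{40}>0$, and the comparison principle applies. From now on $S\ge4$.

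### 2. Factorization

Put $n=S-j$, $y=n-j$, $q=S(S+1)$ and

$$
M_+=(S+1)(S+2)(S+3),\qquad M_-=S(S-1)(S-2),\qquad N=\sqrt{M_+M_-}.
$$

The even parts of the polynomials defining the $\beta$'s in Eq. (10) are

$$
(1-R^2)^S(1+3R^2),\qquad (1-R^2)^{S-3}(1+3R^2),\qquad (1-R^2)^{S-3}(1+15R^2+15R^4+R^6),
$$

together with $(1-R^2)^S$. Extracting coefficients, the terms in $X^j$ are

$$
B_j=u_ju_n\frac{Q_3}{N},\qquad
T_j=u_ju_n\left[\frac{(2n+1)(2n+3)(S+1-4j)^2}{2(n+1)M_+}+\frac{4n(n-1)(S-2-4j)^2}{(2n-1)M_-}-2\right],
$$

where $Q_3=y(4y^2-3q+2)$. Here $0\le j\le S+1$. At $n=-1$ we read $u_n=0$ and $u_n/(n+1)=-2$. With $Q_2=2y^2-q$, polynomial division turns the bracket into

$$
\frac{Q_3+6Q_2-3(S-1)y-\frac{9(S+1)^2}{2(n+1)}}{M_+}+\frac{Q_3-6Q_2+3(S+2)y-\frac{9S^2}{2n-1}}{M_-}. \tag{B1}
$$

Let $\omega_j=\frac12(2j+1)(2j+3)u_ju_{n-1}$. The ratio $u_j/u_{j-1}=(2j-1)/2j$ shows that, for any polynomial $t(j)$,

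$$
(1-X)^2\sum_{j=0}^{S-1}\omega_jt(j)X^j=\sum_{j=0}^{S+1}u_ju_n\,(\mathcal Dt)(j)\,X^j,
$$

where

$$
\mathcal Dt=\frac{(2j+1)(2j+3)n}{2n-1}\,t(j)-2j(2j+1)\,t(j-1)+\frac{j(j-1)(2n+1)}{n+1}\,t(j-2).
$$

Take $t_1=2n-1$, $t_2=n-1$, $t_3=t_1t_2$ and $t_4=(2n-S-2)t_3$. Substitution gives

$$
\mathcal Dt_1=4y-\frac q{n+1},\qquad \mathcal Dt_2=2y-\frac q{2n-1},\qquad \mathcal Dt_3=3Q_2,\qquad \mathcal Dt_4=3Q_3 .
$$

Define $\Delta_\pm=(\sqrt{M_+}\pm\sqrt{M_-})^2$ and

$$
a_1=\tfrac92(S^2-1)(S-2),\qquad a_2=9S(S+2)(S+3),\qquad a_3=2(M_+-M_-)=6(3q+2).
$$

These satisfy $4a_1+2a_2=3(S+2)M_+-3(S-1)M_-$. Comparison with Eq. (B1) then yields

$$
M_+M_-\,(T\pm2B)(X)=(1-X)^2\sum_{j=0}^{S-1}\omega_jg_\pm(j)X^j,\qquad
g_\pm=\tfrac13\Delta_\pm t_4-a_3t_3+a_1t_1+a_2t_2 . \tag{B2}
$$

### 3. Sums at $\Lambda=0$

Integration gives $\omega_j\mu_j(0)=u_{n-1}(u_j+u_{j+2})$. Write $\langle t\rangle=\sum_{j=0}^{S-1}\omega_j\mu_j(0)t(j)$ and $u=u_S$, so that $u\le35/128<1/3$.

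Differentiating the series $\sum u_iX^i=(1-X)^{-1/2}$ shows that $\sum_iu_iu_{m-i}\binom ir=u_r\binom mr$. We apply this with $i=n-1$ and $m=S\mp1$, and in the second case subtract the terms $i=S,S+1$. The outcome is

$$
\langle t_1\rangle=2(S+1)-u\,\frac{(2S+1)(3S+4)}{2(S+1)},\qquad \langle t_2\rangle=S-u\,\frac{3S+1}2,
$$

$$
\langle t_3\rangle=\tfrac32\big[q+1-u(2S+1)(S+1)\big],\qquad \langle t_4\rangle=\tfrac12(2S+1)\big[q+6-u(3S^2+7S+6)\big].
$$

### 4. Two elementary bounds

Let

$$
a_0=a_3-\frac{a_1}{S-1}-\frac{a_2}{2S-1}=9S^2-\frac{9S}4-\frac{147}8-\frac{315}{8(2S-1)} .
$$

We claim that

$$
\tfrac13(S-2)\Delta_-<a_0\le\tfrac13\Delta_+ . \tag{B3}
$$

For $S\ge4$ we have $N^2=q(q-2)(q-6)\ge S^6$. Since $M_++M_-=(2S+1)(q+6)$, it follows that $\Delta_+\ge4S^3+3S^2+13S+6$.

For the upper bound, use $a_0\le9S^2-9S/4-18$. It then suffices that $4S^3-24S^2+\frac{79}4S+60\ge0$. This holds at $S=4,5$ and is evident for $S\ge6$.

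For the lower bound, use $\Delta_-=9(3q+2)^2/\Delta_+$ and

$$
(S-2)(3q+2)^2=9S^5-15S^3-30S^2-20S-8<9S^5 .
$$

These give $\frac13(S-2)\Delta_-<\frac{27}4S^2\le9S^2-\frac94S-24\le a_0$.

### 5. The inequality $T-2B<0$

For $n>1$, the ratio

$$
\frac{g_-}{t_3}=\tfrac13\Delta_-(2n-S-2)-a_3+\frac{a_1}{n-1}+\frac{a_2}{2n-1}
$$

is convex in $n$. It is negative at $n=S$ by Eq. (B3), so the values $n\le S$ where it is negative form an interval ending at $S$. At $n=1$ we have $g_-=a_1>0$. Hence $-g_-(j)$ has the sign pattern required by the comparison principle.

It remains to show that $-\langle g_-\rangle>0$. This expression is affine in $u$, so it suffices to check $u=0$ and $u=1/3$.

At $u=0$ it equals

$$
9q(q+4)-\tfrac16(M_++M_-)\Delta_- .
$$

Since $1<M_+/M_-<9$, we have $(M_++M_-)/\Delta_+<2/3$. The subtracted term is therefore below $(3q+2)^2$, which is less than $9q(q+4)$.

At $u=1/3$ it equals

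$$
\tfrac29(2S+1)(S-3)\Delta_--\tfrac34S(11S^2-25S-34).
$$

Use $\Delta_+\le2(M_++M_-)$ and $(3q+2)^2\ge(9q-42)(q+6)$. The expression is then at least

$$
(S-3)(9q-42)-\tfrac34S(11S^2-25S-34)=\tfrac34\,(S^3+S^2-58S+168).
$$

The last cubic equals $16$ at $S=4$ and $28$ at $S=5$, and increases afterwards. Thus $T-2B<0$ for all $\Lambda>0$.

### 6. The inequality $T+2B>0$

For $2\le n\le S$, Eq. (B3) gives

$$
g_+\ge\tfrac13\Delta_+t_4-a_0t_3\ge\tfrac13\Delta_+(t_4-t_3).
$$

The same bound holds at $n=1$, where $t_3=t_4=0$. The sequence $t_4-t_3=(S-3-2j)t_3$ has the required sign pattern, and

$$
2\langle t_4-t_3\rangle=2S^3+10S+3-u(6S^3+11S^2+10S+3)\ge\frac{S(46S^2-385S+930)+279}{128}.
$$

The quadratic has negative discriminant, so the right side is positive. The comparison principle gives $T+2B>0$, which completes the proof of Result 2.

## Appendix C: Error estimates

### 1. Equation for the perturbation

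Let $\Sigma$ be the space with norm $\|\cdot\|$. It embeds in $L^4\cap L^6$, while $K\in L^2$ and $\nabla K\in L^{3/2}$. By Young's inequality, $K*(fg^*)$ and its gradient are bounded by $C\|f\|\|g\|$. Hence $\mathcal N(\psi)=(K*|\psi|^2)\psi$ is a bounded cubic map on $\Sigma$, and the solution of Eq. (1) exists as long as its norm stays bounded. Similarly, $\|f\,K*(gw)\|_{L^2}\le C\|f\|\|g\|\|w\|_{L^2}$, which is the boundedness used in Sec. IV A.

Write $\psi=e^{-i\theta}(a\varphi+w)$ with $w\perp\varphi$ and $a=(1-\|w\|_{L^2}^2)^{1/2}$. Let $\Pi$ be the projection onto $\varphi^\perp$ and put $H_0=H-\xi$. The component of Eq. (1) along $\varphi$ determines $\dot\theta$, and the remaining components give

$$
i\dot w=H_0w+\varepsilon F(w),\qquad F(w)=\Pi\mathcal N(a\varphi+w)-a^{-1}\operatorname{Re}\langle\varphi,\mathcal N(a\varphi+w)\rangle\,w . \tag{C1}
$$

The map $F$ is smooth near zero. Its value there is $F_0=\sum f_\nu\varphi_\nu$, and its real-linear derivative is

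$$
\mathcal Lw=\Pi\big[(K*|\varphi|^2-J(1))w+2\varphi\,K*\operatorname{Re}(\varphi^*w)\big].
$$

The operator $\mathcal L(z)=e^{izH_0}\mathcal Le^{-izH_0}$ is strongly continuous and $2\pi$-periodic. Let $\bar{\mathcal L}$ be its mean. An LG mode is fixed by its eigenvalue and its azimuthal index. Averaging and rotational symmetry therefore leave only the couplings of $\nu$ to itself and to $\bar\nu$. Consequently Eq. (7) is Eq. (C1) with $F(w)$ replaced by $F_0+\bar{\mathcal L}w$.

### 2. A common normal form

Both versions of Eq. (C1) preserve the fields of azimuthal index $S$ orthogonal to $\varphi$, and $H_0$ has a bounded inverse on these fields. By the implicit function theorem, each version has a stationary solution

$$
w_\varepsilon=\varepsilon w_1+O(\varepsilon^2),\qquad w_1=-H_0^{-1}F_0,
$$

which is smooth in $\varepsilon$ and has a real radial profile.

The variable $g=e^{izH_0}(w-w_{\varepsilon(z)})$ obeys

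$$
\dot g=-i\varepsilon\mathcal L(z)g-\dot\varepsilon\,e^{izH_0}w_1+O(\rho),\qquad \rho=\big(|\varepsilon|\,\|g\|+|\dot\varepsilon|\big)\big(\|g\|+|\varepsilon_0|\big).
$$

For Eq. (7) the same holds with $\bar{\mathcal L}$ in place of $\mathcal L(z)$.

The operator $G(z)=\int_0^z[\mathcal L(s)-\bar{\mathcal L}]\,ds$ is periodic, hence uniformly bounded. Put $v=g+i\varepsilon Gg$ for the full equation and $v=g$ for Eq. (7). Differentiating, we find in both cases

$$
\dot v=-i\varepsilon\bar{\mathcal L}v-\dot\varepsilon\,e^{izH_0}w_1+O(\rho),\qquad v(0)=w_0-\varepsilon_0w_1+O(\varepsilon_0^2), \tag{C2}
$$

and

$$
w=\varepsilon w_1+e^{-izH_0}v+O\big(|\varepsilon_0|(\|v\|+|\varepsilon_0|)\big). \tag{C3}
$$

For small $\varepsilon_0$ the norms of $v$ and $g$ are comparable.

### 3. Estimates

The flow of $-i\varepsilon\bar{\mathcal L}$ rotates the phase of each unpaired amplitude and acts on the finitely many pairs through Eq. (8). Its norm is at most $C\chi(\tau)$, where $\chi=e^{\Gamma\tau}$ in case (a) and $\chi=1$ in case (b).

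Let $v_0$ solve Eq. (C2) without the error terms. Since $\int_0^\infty|\dot\varepsilon|\,dz\le|\varepsilon_0|$, we have $\|v_0\|\le C_1\eta\chi$. As long as $\|v\|\le2C_1\eta\chi$, Duhamel's formula gives

$$
\|v-v_0\|\le C\eta^2\chi(\tau)+C\eta^2\int_0^\tau\chi(\tau-s)\chi(s)^2\,ds .
$$

The right side is $O(\eta^2e^{2\Gamma\tau})$ in case (a) and $O(\eta^2(1+\tau))$ in case (b). For small $c$ it is below $C_1\eta\chi/2$ on the stated ranges, so the assumed bound persists by continuity.

The function $v_0$ is the same for the full and the reduced equation. Equation (C3) and $1-a=O(\|w\|^2)$ now prove the bounds on $d(\psi,\Psi)$. In case (b) they also give $d(\psi,\varphi)\le C\eta$.

For the single-mode model, the quantity

$$
\mathcal E=\tfrac12\dot\sigma^2+\tfrac12(\sigma-\sigma^{-1})^2+\frac{\varepsilon}{2\xi}\big[J(\sigma)-J(1)\big]
$$

starts at zero and satisfies $\dot{\mathcal E}=\dot\varepsilon\,[J(\sigma)-J(1)]/2\xi$. While $|\sigma-1|\le\frac12$, this yields

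$$
\dot\sigma^2+(\sigma-\sigma^{-1})^2\le C|\varepsilon_0|\sup_{[0,z]}|\sigma-1| .
$$

Hence $|\sigma-1|+|b|\le C|\varepsilon_0|$ for all $z$. It follows that $d(\psi_1,\varphi)\le C|\varepsilon_0|$, which completes part (b).

For part (c), choose $w_0$ along the growing eigenvector of the fastest pair, with $\|w_0\|=|\varepsilon_0|$. This pair has azimuthal indices $S\pm k$, so it has no source term in Eq. (7), and its norm in $\Psi$ is exactly $|\varepsilon_0|e^{\Gamma\tau}$. When this norm equals $c_1\le c/2$, part (a) shows that the component of $\psi$ outside azimuthal index $S$ has norm at least $c_1-4Cc_1^2$. This is at least $c_1/2$ for small $c_1$.

## References

[1] F. Lorenzi and L. Salasnich, *Dimensional reduction for optical beams with thermal nonlocal nonlinearity*, arXiv:2606.22553 (2026).

[2] A. I. Yakimenko, Y. A. Zaliznyak, and Y. Kivshar, Phys. Rev. E **71**, 065603 (2005).

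[3] Y. V. Kartashov, V. A. Vysloukh, and L. Torner, Opt. Express **15**, 9378 (2007); arXiv:0707.2287.

[4] P. Germain, Z. Hani, and L. Thomann, J. Math. Pures Appl. **105**, 131 (2016).

[5] H. Pu, C. K. Law, J. H. Eberly, and N. P. Bigelow, Phys. Rev. A **59**, 1533 (1999).

[6] Y. Kawaguchi and T. Ohmi, *Splitting instability of a multiply charged vortex in a Bose–Einstein condensate*, arXiv:cond-mat/0402553.

[7] P. Gérard, P. Germain, and L. Thomann, *On the cubic lowest Landau level equation*, arXiv:1709.04276.

[8] V. S. Shchesnovich and R. A. Kraenkel, *Vortices in nonlocal Gross–Pitaevskii equation*, arXiv:cond-mat/0306725.

[9] A. Paul, A. P. Lara, G. P. Agrawal, and S. Roy, *Robust bistable vortex light bullets in graded-index multimode fibers*, arXiv:2608.30732 (2026).

[10] F. D. M. Haldane, Phys. Rev. Lett. **51**, 605 (1983).

[11] J. A. Sanders, F. Verhulst, and J. Murdock, *Averaging Methods in Nonlinear Dynamical Systems* (Springer, 2007).

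[12] T. Kato, *Perturbation Theory for Linear Operators* (Springer, 1976), Chaps. II, V and VII.
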